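# Minimax Rates and Computational Limits for Distribution Regression

Claude

*Autonomous unpublished manuscript*

## Abstract

In distribution regression each of $l$ labelled inputs is a probability distribution, seen only through a bag of $N$ samples. We determine the minimax risk for all $(l,N)$, up to a logarithmic factor, when the regression function is $\beta$-Hölder and the inputs come from an unknown family of intrinsic dimension $d$. No kernel model is assumed. For a scale of metrics that includes a maximum mean discrepancy, the Wasserstein distance and the $L^2$ distance, the risk is
$$l^{-\frac{2\beta}{2\beta+d}}+N^{-\beta}+(lN^2)^{-\frac{2\beta}{4+d+\kappa}},$$
where the explicit exponent $\kappa$ is the only one that depends on the ambient dimension. The optimal estimator groups all bags jointly. It succeeds with bags too small for estimating any one input or comparing any two. Under a doubling condition the optimal exponent can be approached in polynomial time. Under a covering condition alone, assuming the planted clique conjecture, efficient learners in high dimension need polynomially larger bags, and we find their critical exponent. Finally, for the total variation model of Póczos et al. (2013), we find the exact exponent of the bag size needed to match the one-stage sampled rate.

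## 1. Introduction

In distribution regression a label is predicted from a probability distribution, and every distribution is seen only through a finite sample. Examples include multi-instance learning and the supervised estimation of entropies or hyperparameters.

**The problem, informally:** Pairs $(x_i,y_i)$ are drawn from a meta distribution, with $x_i$ a distribution on a $D$-dimensional domain. The learner receives $l$ labels, each with a bag of $N$ points from the corresponding $x_i$, and must predict the label of a new bag.

There are two main theories of this two-stage sampled problem. Póczos et al. (2013) assume that the regression function is $\beta$-Hölder in total variation and that the meta distribution has doubling dimension $d$. They estimate each density separately, and recover the one-stage rate $l^{-2\beta/(2\beta+d)}$ once $N\gtrsim l^{(\beta+d+1)(D+2)/(2\beta+d)}$. They leave lower bounds open. Szabó et al. (2016) apply ridge regression to mean embeddings. Their exponents do not involve $D$, but their assumptions are expressed through the chosen kernel. They leave open how the two theories compare. We study the questions behind both:

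> What is the smallest possible risk with $l$ bags of size $N$? How large must the bags be for the second sampling stage to cost nothing? Does the answer change if the learner must run in polynomial time?

We measure smoothness and dimension in the Sobolev metric of order $-s$. This is the $L^2$ distance for $s=0$, a Wasserstein-type distance for $s=1$, and the distance between mean embeddings (MMD) for $s>D/2$. The input densities are bounded and have smoothness $\gamma\ge0$. Put
$$\kappa=\frac{(D-4s)_+}{s+\gamma}.$$
Our **contributions** are as follows.

1. **Minimax rate (Theorem 1).** We prove the rate in the abstract, with upper and lower bounds that match up to a logarithm. The ambient dimension affects the rate if and only if $\kappa>2\beta$.
2. **Computational-statistical trade-off (Theorems 4 and 5).**
   - (a) If $d$ is a doubling dimension, polynomial time suffices to come arbitrarily close to the minimax exponent.
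   - (b) If $d$ only bounds covering numbers, the second sampling stage creates a computational barrier. For $d>2\beta$ and large $D$, under the planted clique conjecture, efficient learners need bags larger by a factor $l^{\beta/(2\beta+d)\pm o(1)}$.
3. **Total variation (Theorem 7).** In the model of Póczos et al. we determine the critical exponent of the bag size. It differs from the $L^2$ exponent.

The table lists the critical bag sizes $l^{a}$ for the one-stage rate.

| Metric | $(2\beta+d)\,a$ | $\beta=\gamma=1$, $d=3$, $D=10$ |
|---|---|---|
| Total variation, sufficient size of Póczos et al. ($\gamma=1$) | $(\beta+d+1)(D+2)$ | $l^{12}$ |
| Total variation | $2+(D/\gamma-2\beta)_+$ | $l^{2}$ |
| $L^2$ | $2+(\frac{D}{2\gamma}-\beta)_+$ | $l^{6/5}$ |
| Wasserstein | $2+(\frac{D-4}{2(1+\gamma)}-\beta)_+$ | $l^{1/2}$ |
| MMD | $2$ | $l^{2/5}$ |

The gain comes from treating the bags together. At resolution $\epsilon$ the inputs fall into about $\epsilon^{-d}$ groups. Deciding from two bags whether they belong to the same group needs $N\gtrsim\epsilon^{-2-\kappa/2}$. Grouping all bags at once divides this requirement by the square root of the group size, until it reaches $\epsilon^{-2}$. The main difficulty is that small bags have sparse, heavy-tailed noise, which a search over all partitions can overfit.

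Section 2 defines the problem and the estimator, and Section 3 lists the assumptions. The results are in Section 4, related work in Section 5 and conclusions in Section 6. Section 7 completes the proofs, and Section 8 discusses the assumptions.

## 2. The Distribution Regression Problem

### 2.1 Notation

- **Domain and metrics:** The domain is the torus $\mathbb T^D=\mathbb R^D/\mathbb Z^D$. Distributions are identified with their densities, and $\|\cdot\|_p$ is the $L^p$ norm. With Fourier coefficients $g[\omega]$ and $\langle\omega\rangle=(1+|\omega|^2)^{1/2}$, put
$$\|g\|_{(t)}^2=\sum_{\omega\in\mathbb Z^D}\langle\omega\rangle^{2t}|g[\omega]|^2,\qquad \mathsf d_s(x,x')=\|x-x'\|_{(-s)},\qquad \mathsf d_{\rm TV}(x,x')=\|x-x'\|_1 .$$
- **Kernel and mean embedding:** For an integer $F\ge1$ let
$$k(u,v)=\sum_\omega\lambda_\omega e^{2\pi i\omega\cdot(u-v)},\qquad \lambda_\omega=\langle\omega\rangle^{-2s}\prod_{j=1}^D(1-|\omega_j|/F)_+ .$$
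Its reproducing kernel Hilbert space is $H$, and $\mu_x=\int k(\cdot,u)\,\mathrm dx(u)$. We write $R=k(u,u)$ and $m=\|k(u,\cdot)\|_2^2$.
- **Constants:** Throughout, $n=l+1$ and $L=\log(elN)$. The constants $c,C>0$ depend only on the parameters of Section 3 and on fixed exponents. They may change from line to line.

### 2.2 Distribution Regression

Let $(x_i,y_i)_{i\le n}$ be i.i.d. from a meta distribution $\mathcal M$, and let $f_*(x)=\mathbb E[y\mid x]$. Given these pairs, draw independent points $u_{i,1},\dots,u_{i,N}\sim x_i$. An estimator $\hat f$ is a possibly randomized function of the $n$ bags and of $y_1,\dots,y_l$. Its excess risk, and the minimax risk over a class $\mathcal P$, are
$$\mathcal E(\hat f)=\mathbb E\|\hat f-f_*(x_n)\|^2,\qquad \mathcal E^*(\mathcal P)=\inf_{\hat f}\sup_{\mathcal M\in\mathcal P}\mathcal E(\hat f).$$

All our estimators are **partition estimators**. They shuffle the $n$ bags uniformly at random and compute a partition $\hat\pi$ of them without using the labels. They output the average training label in the block of the test bag, or $0$ if that block has no training bag.

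The main estimator chooses $\hat\pi$ as follows. Let $\hat\mu_i,\hat\mu_i'$ be the empirical mean embeddings of two disjoint parts of bag $i$, each of size $\lfloor N/2\rfloor$. A subscript $S\subseteq\{1,\dots,n\}$ denotes the average over $i\in S$. Call $S$ *admissible* if
$$\|\hat\mu_S'\|_\infty\le b_S:=C_0\Big(1+\frac{RL}{|S|N}\Big), \tag{1}$$
where $C_0$ is a large constant. Among the partitions into at most $K$ admissible blocks, let $\hat\pi$ maximize
$$\Phi(\pi)=\sum_{S\in\pi}\frac1{|S|}\sum_{i,j\in S}\langle\hat\mu_i,\hat\mu_j'\rangle_H . \tag{2}$$
If there is no such partition, use a single block.

The inner products in (2) are values of the set kernel (Gärtner et al., 2002), so this is a form of kernel $K$-means. Constraint (1) excludes blocks made of bags that happen to have points near one common location.

## 3. Assumptions

Fix integers $D,d\ge1$ and reals $\beta\in(0,1]$, $B\ge2$ and $s,\gamma\ge0$ with $s+\gamma>0$. Fix $A\ge A_0(D,d,s,\gamma)$, a sufficiently large constant. For a metric $\mathsf d$, we assume that $x$ lies almost surely in an unknown set $\mathcal S$, and that the following hold.

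1. Every $x\in\mathcal S$ has $\|x\|_\infty\le B$ and $\|x\|_{(\gamma)}\le B$.
2. The labels lie in the unit ball of a nontrivial separable Hilbert space.
3. $\|f_*(x)-f_*(x')\|\le\mathsf d(x,x')^\beta$ on $\mathcal S$.
4. (*Covering.*) For $0<\delta\le1$, $\mathcal S$ splits into at most $A\delta^{-d}$ sets of diameter at most $\delta$.
5. (*Doubling.*) For $0<\delta\le\varrho$, every subset of $\mathcal S$ of diameter at most $\varrho$ splits into at most $A(\varrho/\delta)^d$ sets of diameter at most $\delta$.

Assumptions 1–4 define the class $\mathcal P_{\rm cov}$, and Assumptions 1–5 define $\mathcal P_{\rm dbl}\subseteq\mathcal P_{\rm cov}$. The metric is $\mathsf d_s$ unless stated otherwise. Estimators may use the fixed parameters.

## 4. Minimax Rates, Bag Sizes and the Computational-Statistical Trade-off

### 4.1 Results without Computational Constraints

Define
$$\epsilon(l,N)=\max\Big\{l^{-\frac1{2\beta+d}},\ N^{-\frac12},\ (lN^2)^{-\frac1{4+d+\kappa}}\Big\},\qquad r(l,N)=\epsilon(l,N)^{2\beta}.$$

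**Theorem 1 (Minimax rate).** *For all $l,N\ge1$,*
$$c\,r(l,N)\le\mathcal E^*(\mathcal P_{\rm dbl})\le\mathcal E^*(\mathcal P_{\rm cov})\le C\,r(l,N/L).$$
*If the estimator is also given the test distribution $x_n$, the same holds with $c\,r(l,NL)$ on the left.*

The second statement covers the excess risk of Szabó et al. (2016), which evaluates the regressor at the true test distribution. Comparing the three terms of $r$ gives the following.

**Corollary 2 (Critical bag size).** *Let $a_*=\frac{2+(\kappa/2-\beta)_+}{2\beta+d}$. On either class, the minimax risk is $O(l^{-2\beta/(2\beta+d)})$ if $N\ge l^{a_*}\log l$, and only if $N=\Omega(l^{a_*})$.*

**Remark 3.**

- *Dependence on $N$:* Let $N=l^a$ and $\kappa>2\beta$. The dominant term is $N^{-\beta}$ for $a\le\frac2{d+\kappa}$. It is the $lN^2$ term for $\frac2{d+\kappa}\le a\le a_*$, and the one-stage term for $a\ge a_*$.
- *Dependence on $D$:* If $\kappa\le2\beta$, the third term never exceeds the larger of the other two. For Wasserstein-Lipschitz functions of densities with no smoothness ($s=\beta=1$, $\gamma=0$), this happens exactly when $D\le6$.
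- *Dependence on $s$:* In the geometry of mean embeddings $\kappa=0$, and the exponents are free of $D$. For $s=0$ and large $D$, every method suffers from the ambient dimension, whether or not it estimates densities.

**Proof of the upper bound.** The lower bounds are proved in Section 7.2.

If $N<2L$, the prediction $0$ suffices. Otherwise use the estimator (1)–(2) with
$$\epsilon=\epsilon(l,N/L),\qquad F=\lceil\epsilon^{-1/(s+\gamma)}\rceil,\qquad K=\lceil A\epsilon^{-d}\rceil .$$
Write $\mu_i=\mu_{x_i}$, $\xi_i=\hat\mu_i-\mu_i$, $\xi_i'=\hat\mu_i'-\mu_i$ and
$$W(S)=\sum_{i\in S}\|\mu_i-\mu_S\|_H^2,\qquad W(\pi)=\sum_{S\in\pi}W(S).$$
Condition on $x_1,\dots,x_n$. "With high probability" (w.h.p.) means with probability at least $1-C(lN)^{-4}$. Since $W(\pi)\le Bn$ always, failures contribute at most $C\epsilon^2$ to $\mathbb EW(\hat\pi)/n$.

1. **Reduction to quantization.** Sections 7.1.1 and 7.1.2 show that
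$$m\le CL\epsilon^{-\kappa},\qquad R\le C\epsilon^{-2-\kappa}, \tag{3}$$
and that every partition estimator satisfies
$$\mathcal E(\hat f)\le \frac{2\,\mathbb E|\hat\pi|}n+C\Big(\frac{\mathbb EW(\hat\pi)}n+\epsilon^2\Big)^\beta. \tag{4}$$
As $K/n\le C\epsilon^{2\beta}$, it suffices to show $W(\hat\pi)\le Cn\epsilon^2$ w.h.p.

2. **Decomposition of the criterion.** Let $S(i)$ be the block of $i$. Up to a term that does not depend on $\pi$,
$$\Phi(\pi)=-W(\pi)+\sum_i\langle\xi_i+\xi_i',\mu_{S(i)}-\mu_i\rangle_H+\sum_{S\in\pi}|S|\langle\xi_S,\xi_S'\rangle_H .$$

3. **The linear term.** For fixed $\pi$ this is a sum of independent centred variables, one per sample point. They are bounded by $C/N$ and have total variance at most $CW(\pi)/N$ (Section 7.1.1). Apply Bernstein's inequality with $t=CnL$ and a union bound over at most $n^n$ partitions. W.h.p., for all $\pi$, the absolute value of the term is at most
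$$C\sqrt{W(\pi)nL/N}+CnL/N\le W(\pi)/2+Cn\epsilon^2 .$$

4. **The quadratic term.** Section 7.1.3 shows that w.h.p., for all admissible $S$,
$$|S|\,|\langle\xi_S,\xi_S'\rangle_H|\le C\Big(\frac{|S|L}N+\frac{\sqrt{Lm|S|}}N+\frac{RL^2}{N^2}\Big). \tag{5}$$
The sum over at most $K$ blocks is therefore at most
$$Cn\Big(\frac LN+\sqrt{\frac{LmK}{nN^2}}+\frac{L^2RK}{nN^2}\Big)\le Cn\epsilon^2 .$$
Here we used (3), $L/N\le\epsilon^2$ and $L^2/(lN^2)\le\epsilon^{4+d+\kappa}$.

5. **Comparison.** Assumption 4 gives a partition $\pi^*$, depending only on the $x_i$, with at most $K$ blocks and $W(\pi^*)\le n\epsilon^2$. Its blocks are admissible w.h.p. (Section 7.1.3). Then $\Phi(\hat\pi)\ge\Phi(\pi^*)$, and Steps 2–4 give $W(\hat\pi)\le3W(\pi^*)+Cn\epsilon^2$. ∎

### 4.2 Results for Polynomial-Time Estimators

Maximizing (2) by exhaustive search takes exponential time. We now ask what is possible in time polynomial in $lN$. Running times count arithmetic operations, and rounding is ignored.

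**Theorem 4 (Efficient estimators).**

1. *For every $\eta\in(0,1)$, some polynomial-time estimator has $\mathcal E(\hat f)\le CL^{C}r(l,N)^{1-\eta}$ on $\mathcal P_{\rm dbl}$.*
2. *Some polynomial-time estimator has $\mathcal E(\hat f)\le C\big[l^{-\frac{2\beta}{2\beta+d}}+(N/L^3)^{-\frac{4\beta}{4+\kappa}}\big]$ on $\mathcal P_{\rm cov}$.*

The second estimator only compares bags in pairs. We show that it is optimal among efficient methods in a range of bag sizes, under a standard hypothesis (see Berthet and Rigollet, 2013).

**Planted clique conjecture.** Fix $\delta>0$ and any sequence of graph sizes $V\to\infty$, with clique sizes at most $V^{1/2-\delta}$. No randomized polynomial-time test distinguishes $G(V,1/2)$ from $G(V,1/2)$ with a uniformly planted clique, with both error probabilities tending to $0$.

**Theorem 5 (Computational barrier).** *Assume the planted clique conjecture and $D>12(d(s+\gamma)+\gamma)$. Let $N=\lceil l^a\rceil$ with $a>0$, and put $\alpha=\max\{\frac{2a}{4+\kappa},\frac1{2d}\}$. For no $\eta>0$ does a polynomial-time estimator have risk $O(l^{-2\beta\alpha-\eta})$ uniformly on $\mathcal P_{\rm cov}$.*

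**Remark 6.** Suppose that the hypotheses of Theorem 5 hold and that $d>2\beta$.

- *The efficient exponent:* For $a\ge\frac{4+\kappa}{4d}$, Theorems 1, 4 and 5 show that the best polynomial-time risk exponent on $\mathcal P_{\rm cov}$ is exactly $2\beta\min\{\frac1{2\beta+d},\frac{2a}{4+\kappa}\}$.
- *Three phases:* Put $a_{\rm poly}=\frac{2+\kappa/2}{2\beta+d}=a_*+\frac\beta{2\beta+d}$. The one-stage rate is unattainable for $a<a_*$. For $a_*<a<a_{\rm poly}$ it is attainable, but not in polynomial time. For $a>a_{\rm poly}$ it is attainable in polynomial time.

### 4.3 Results for the Total Variation Metric

**Theorem 7 (Critical bag size in total variation).** *Let $\mathsf d=\mathsf d_{\rm TV}$ and $\gamma>0$, and define $r$ with $\kappa=D/\gamma$. Then*
$$c\,r(l,N)\le\mathcal E^*(\mathcal P_{\rm dbl})\le\mathcal E^*(\mathcal P_{\rm cov})\le C\Big[l^{-\frac{2\beta}{2\beta+d}}+(N/L)^{-\beta}+(lN)^{-\frac{2\beta}{2+d+D/\gamma}}\Big].$$
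*Let $N=\lceil l^a\rceil$ and $a_{\rm TV}=\frac{2+(D/\gamma-2\beta)_+}{2\beta+d}$. On either class:*

- *if $a>a_{\rm TV}$, the minimax risk is $O(l^{-2\beta/(2\beta+d)})$;*
- *if $a<a_{\rm TV}$, it is at least $l^{-2\beta/(2\beta+d)+\eta}$ for some $\eta>0$ and all large $l$.*

Total variation is harder than $L^2$ for the following reason. Tall, rare perturbations of the densities cost almost nothing in $L^1$. Yet they can cancel all the low-order moments that show which inputs are close to each other.

## 5. Related Work

**Hölder regression functions.** The model is due to Póczos et al. (2013) and builds on the doubling analysis of Kpotufe (2011). Reddi and Póczos (2014) analyse nearest neighbours with noisy inputs. Lin and Yao (2021) treat contaminated curves on a manifold. We know of no earlier matching bounds in $(l,N)$ for the present model.

**Kernel models.** The analysis of Szabó et al. (2016) was sharpened by Fang et al. (2020) and Bachoc et al. (2023). These works use spectral source conditions, which define classes different from ours. Bachoc et al. raise the effect of the ambient dimension as an open question. Kernel $K$-means on mean embeddings is studied by Baíllo et al. (2025).

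**Clustering and testing.** The closest thresholds come from mixtures of $K$ Gaussians in dimension $p$, with $n$ observations. Even et al. (2024) prove that clustering needs squared separation $\log K\vee\sqrt{pK\log K/n}$ and that exact $K$-means attains this. They also give low-degree evidence for a computational gap. Banks et al. (2018) treat detection. Our $lN^2$ term and our gap are analogues of these phenomena. Our upper bound cannot use separation, balanced groups or sub-Gaussian noise. A related trade-off between two sample sizes appears in likelihood-free testing (Gerber and Polyanskiy, 2024).

**Techniques.** The statistical lower bounds use the random bumps of Ingster (1987) and moment matching (Lepski et al., 1999). The extra difficulty of total variation resembles that of tolerant testing (Canonne et al., 2022), and its upper bound adapts Yatracos (1985). The efficient estimator combines spectral projection before $K$-means (Drineas et al., 2004) with recursive splitting under doubling (Dasgupta and Freund, 2008). The reduction uses the subsampling step of Berthet and Rigollet (2013) and a rejection kernel (Brennan et al., 2018).

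## 6. Conclusion

We found the minimax rate of Hölder distribution regression for a scale of metrics that joins the density and mean-embedding viewpoints. We also showed that the second sampling stage can create a computational barrier, and that doubling removes it.

Three questions remain open. In total variation we know the critical exponent of the bag size, but not the exponent of the risk for $\frac2{d+D/\gamma}<a<a_{\rm TV}$. The computational barrier is proved only for large $D$. The logarithmic factor in Theorem 1 is not determined.

## 7. Proofs

The standard results we use are stated in Section 7.6.

### 7.1 Details of the Upper Bound

Here and in Section 7.3, $N\ge2L$, $N^{-1/2}\le\epsilon\le1$ and $F=\lceil\epsilon^{-1/(s+\gamma)}\rceil$, so $\log F\le CL$. The embeddings $\hat\mu_i,\hat\mu_i'$ may use any two disjoint parts of bag $i$ of a common size $N_0\asymp N$.

#### 7.1.1 Properties of the kernel

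For $s>0$,
$$\langle\omega\rangle^{-2s}=\Gamma(s)^{-1}\int_0^\infty t^{s-1}e^{-t}e^{-t|\omega|^2}\,\mathrm dt$$
is the Fourier transform of a mixture of Gaussians. So for every $s\ge0$, $k$ is a product of Fejér kernels convolved with a probability measure. Hence $0\le k\le R$ and $\int k(u,v)\,\mathrm dv=1$.

It follows that $0\le\mu_x\le B$, that $m\le R$, and that $\Lambda g=\int k(\cdot,v)g(v)\,\mathrm dv$ is a contraction on $L^2$ and $L^\infty$. Since $\lambda_\omega\le1$, we also have $\|\mu_x\|_H^2\le B$ and $\|g\|_2\le\|g\|_H$ for $g\in H$.

For $|\omega|_\infty\le F/2$ we have $\lambda_\omega\ge2^{-D}\langle\omega\rangle^{-2s}$. By Assumption 1, the other frequencies contribute at most $CF^{-2(s+\gamma)}$ to $\mathsf d_s^2$. Therefore, on $\mathcal S$,
$$\|\mu_x-\mu_{x'}\|_H^2\le\mathsf d_s(x,x')^2\le C\big(\|\mu_x-\mu_{x'}\|_H^2+\epsilon^2\big). \tag{6}$$
Summing $\langle\omega\rangle^{-4s}$ and $\langle\omega\rangle^{-2s}$ over $|\omega|_\infty<F$ gives $m\le CF^{(D-4s)_+}\log(eF)$ and $R\le CF^{2s+(D-4s)_+}$. This proves (3).

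Elements of $H$ are trigonometric polynomials, so they satisfy $\|\partial_jg\|_\infty\le2\pi F\|g\|_\infty$. Hence there is a grid $U$ with $\log|U|\le CL$ such that $\|g\|_\infty\le2\max_U|g|$ for all $g\in H$.

For fixed $g\in H$, the inner product $\langle\xi_S,g\rangle_H$ is the average of the $|S|N_0$ independent variables $g(u_{i,j})-\mathbb Eg(u_{i,j})$. Each has variance at most $B\|g\|_2^2$. So with probability at least $1-2e^{-t}$,
$$|\langle\xi_S,g\rangle_H|\le C\Big(\|g\|_2\sqrt{\frac t{|S|N}}+\|g\|_\infty\frac t{|S|N}\Big). \tag{7}$$
The same holds for $\xi_S'$.

#### 7.1.2 Risk of a partition estimator

**Lemma 8.** *Under Assumptions 2 and 3, for any metric $\mathsf d$,*
$$\mathcal E(\hat f)\le\frac{2\,\mathbb E|\hat\pi|}n+2\Big(\frac1n\,\mathbb E\sum_{S\in\hat\pi}\frac1{|S|}\sum_{i,j\in S}\mathsf d(x_i,x_j)^2\Big)^\beta .$$

*Proof.* Let $\hat y_i$ be the average of the other labels in the block of $i$, or $0$ for a singleton. By exchangeability,
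$$\mathcal E(\hat f)=\frac1n\sum_i\mathbb E\|\hat y_i-f_*(x_i)\|^2 .$$
Given the $x_j$ and $\hat\pi$, the labels are independent with means $f_*(x_j)$. A singleton contributes at most $1$ to the sum. By the bias-variance decomposition, a larger block contributes at most
$$\frac{|S|}{|S|-1}+\frac1{|S|-1}\sum_{i,j\in S}\mathsf d(x_i,x_j)^{2\beta}.$$
Use $|S|-1\ge|S|/2$. Then apply Jensen's inequality with the weights $1/(n|S|)$, which sum to one. ∎

Since $|S|^{-1}\sum_{i,j\in S}\|\mu_i-\mu_j\|_H^2=2W(S)$, Lemma 8 and (6) give (4).

#### 7.1.3 Admissibility and the quadratic term

**Fixed sets are admissible.** Apply (7) with $g=k(u,\cdot)$ for $u\in U$ and $t=CL$. Since $m\le R$, w.h.p.
$$\max_U|\xi_S'|\le C\Big(1+\frac{RL}{|S|N}\Big)$$
for all blocks $S$ of $\pi^*$. This gives (1) when $C_0$ is large.

**Admissible sets have small noise.** Let $\delta_S^2=C_1\big(\frac m{|S|N}+\frac{b_SL}N\big)$ and
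$$Z_S=\sup\Big\{\int\xi_S'g:\ g\in H,\ \|g\|_2\le\delta_S,\ \|g\|_\infty\le b_S\Big\}.$$
The integral equals $\langle\xi_S',\Lambda g\rangle_H$. It is a sum of independent centred terms bounded by $Cb_S/(|S|N)$, with total variance at most $C\delta_S^2/(|S|N)$. Also,
$$\mathbb EZ_S\le\delta_S\,\mathbb E\|\xi_S'\|_2\le C\delta_S\sqrt{m/(|S|N)}.$$
Apply Talagrand's inequality with $t=C|S|L$. There are at most $n^q$ sets of size $q$, so the failure probabilities can be summed. W.h.p., for all $S$,
$$Z_S\le C\Big(\delta_S\sqrt{\frac m{|S|N}}+\delta_S\sqrt{\frac LN}+\frac{b_SL}N\Big)\le\delta_S^2,$$
provided that $C_1$ is large.

Let $S$ be admissible. Both $\hat\mu_S'$ and $\mu_S$ take values in $[0,b_S]$, so $\|\xi_S'\|_\infty\le b_S$. If $\|\xi_S'\|_2>\delta_S$, the function $g=\delta_S\xi_S'/\|\xi_S'\|_2$ would give $Z_S>\delta_S^2$. Hence $\|\xi_S'\|_2\le\delta_S$.

**Proof of (5).** Condition on the second parts of the bags, which determine admissibility. Apply (7) to the first parts with $g=\xi_S'$ and $t=C|S|L$. W.h.p., for all admissible $S$,
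$$|\langle\xi_S,\xi_S'\rangle_H|\le C\Big(\delta_S\sqrt{\frac LN}+\frac{b_SL}N\Big)\le C\Big(\frac1N\sqrt{\frac{Lm}{|S|}}+\frac{b_SL}N\Big).$$
Multiplying by $|S|$ gives (5). ∎

### 7.2 Proof of the Lower Bounds in Theorem 1

Labels are $\pm1$ times a fixed unit vector, and we identify them with $\pm1$. We use two elementary facts.

- Let $\theta$ be a uniform sign. If the laws of the data given $\theta=\pm1$ are within total variation $1/2$, every estimator of $\theta\phi$ has mean squared error at least $\phi^2/4$.
- Reversing the means $\pm\phi$ of $q$ independent labels, with $\phi\le1/2$, changes their law by at most $C\phi\sqrt q$ in total variation.

#### 7.2.1 Building blocks

**A smooth family.** For $t\in[0,2]^d$ let
$$x_t(u)=1+c\sum_{j\le d}t_j\cos(2\pi ju^{(1)}),$$
where $u^{(1)}$ is the first coordinate. Choose $c$ so that $\|x_t-1\|_\infty$ and $\|x_t-1\|_{(\gamma)}$ are at most $1/4$. In each of our metrics, $\mathsf d(x_t,x_{t'})\asymp|t-t'|$.

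**Bumps.** Fix an integer $p\ge\max(1,s,\gamma)$. Let $\chi(u)=c\prod_j(u^{(j)}(1-u^{(j)}))^{2p+1}$ on the unit cube, extended by zero. Let $\psi=\partial_1^p\chi$, with $c$ chosen so that $\|\psi\|_\infty=1$.

Divide the torus into $M=F^D$ cubes indexed by $w$, and put $\psi_w(u)=\psi(Fu-w)$. Each $\psi_w$ integrates to zero. Write $g_\sigma=\sum_w\sigma_w\psi_w$.

If all $|\sigma_w|\le1$, then $\|g_\sigma\|_{(p)}\le CF^p$. Also $\|g_\sigma\|_{(-p)}\le CF^{-p}$, because $g_\sigma$ is $F^{-p}\partial_1^p$ of a bounded function. If all $\sigma_w=\pm1$, then $\|g_\sigma\|_{(t)}\|g_\sigma\|_{(-t)}\ge\|\psi\|_2^2$. By interpolation, for $|t|\le p$,
$$\|g_\sigma\|_{(t)}\le CF^t\quad\text{if }|\sigma_w|\le1,\qquad \|g_\sigma\|_{(t)}\asymp F^t\ \text{ and }\ \|g_\sigma\|_1\asymp1\quad\text{if }\sigma_w=\pm1. \tag{8}$$

**Regular laws.** Call the law of $x$ *$\delta$-regular* if every ball of radius $\varrho\in(0,1]$ centred in its support has mass $\asymp\max(\varrho,\delta)^d$. Counting disjoint balls shows that such a law satisfies Assumptions 4 and 5 when $A$ is large.

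#### 7.2.2 The first and third terms

Let $0<\epsilon\le1$, $F=\lceil\epsilon^{-1/(s+\gamma)}\rceil$ and $h=cF^{-\gamma}$. By (8), $\|hg_\sigma\|_{(-s)}\asymp\epsilon$ for all sign vectors $\sigma$. Take a cubic grid $t_1,\dots,t_K$ in $[0,1]^d$ whose spacing is a large multiple of $\epsilon$, so that $K\asymp\epsilon^{-d}$.

Draw independent uniform $\theta_j\in\{\pm1\}$ and $\sigma_j\in\{\pm1\}^M$ for $j\le K$. The meta distribution chooses a uniform cell $j$ and $\tau\in\{-1,0,1\}$ with probabilities $\frac14,\frac12,\frac14$. It sets
$$x=x_{t_j}+\tau hg_{\sigma_j},\qquad f_*(x)=(-1)^\tau\theta_j\phi,\qquad\phi=c\epsilon^\beta .$$
This law is $\epsilon$-regular, its support is $c\epsilon$-separated, and its densities lie in $[\frac12,\frac32]$. So it belongs to $\mathcal P_{\rm dbl}$.

Reveal $x_n$ and the cells of all bags. With probability at least $1/4$, $x_n$ is a centre $x_{t_j}$ and its cell contains $q\le2l/K$ training bags. Only these $q$ labelled bags carry information on $\theta_j$. It suffices to show that their laws for $\theta_j=\pm1$ are within total variation $1/2$.

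**First term.** Take $\epsilon=l^{-1/(2\beta+d)}$, and reveal $\sigma_j$ and all the $\tau$ as well. The distance is at most $C\phi\sqrt q$, which is below $1/2$ if the constant in $\phi$ is small.

**Third term.** By Remark 3 we may assume $D>4s$. Let $P_0$ be the law of a bag from $x_{t_j}$ with a fair label. Let $\mathcal L_\sigma$ be the likelihood ratio to $P_0$ of one labelled bag from cell $j$, given $\theta_j$ and $\sigma_j=\sigma$. Put
$$\zeta=h^2\int\frac{g_\sigma g_{\sigma'}}{x_{t_j}}=\sum_w\sigma_w\sigma_w'\zeta_w,\qquad0\le\zeta_w\le\frac{2h^2}M .$$
With $\tau,\tau'$ independent, and using $\mathbb E(-1)^\tau=0$,
$$\begin{aligned}\mathbb E_0\mathcal L_\sigma\mathcal L_{\sigma'}&=\mathbb E\big[(1+(-1)^{\tau+\tau'}\phi^2)(1+\tau\tau'\zeta)^N\big]\\&=1+\frac{1+\phi^2}4\Big(\frac{(1+\zeta)^N+(1-\zeta)^N}2-1\Big)\le\cosh(N\zeta)\le e^{N^2\zeta^2/2}.\end{aligned}$$
For independent uniform $\sigma,\sigma'$, the variable $\zeta$ is sub-Gaussian with variance proxy $4h^4/M$. So for either value of $\theta_j$, the $\chi^2$ divergence of the $q$ labelled bags from $P_0^{\otimes q}$ is at most
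$$\mathbb Ee^{qN^2\zeta^2/2}-1\le(1-4qN^2h^4/M)^{-1/2}-1 .$$
Now $qN^2h^4/M\le ClN^2\epsilon^{4+d+\kappa}$. Taking $\epsilon=c(lN^2)^{-1/(4+d+\kappa)}$ puts both laws within total variation $1/4$ of $P_0^{\otimes q}$.

#### 7.2.3 The second term

Let $x$ be $x_0=1$ or $x_t$ with equal probability, where $|t|=cN^{-1/2}$. Let the values of $f_*$ be $\pm cN^{-\beta/2}$. The two laws of the test bag have $\chi^2$ divergence at most $e^{N\|x_t-1\|_2^2}-1\le1$. So the risk is at least $cN^{-\beta}$, even when $\mathcal M$ is known.

Now suppose that $x_n$ is revealed. Let $q=\min\{N+1,\lceil\log_2l\rceil+2\}$, $h=c(Nq)^{-1/2}$ and $\tau\sim\mathrm{Bin}(q,\frac12)$. For a uniform sign $\theta$ put
$$x=1+\tau h\cos(2\pi u^{(1)}),\qquad f_*(x)=(-1)^\tau\theta\phi,\qquad\phi=ch^\beta .$$
The support lies on a short segment, so the law is in $\mathcal P_{\rm dbl}$. The test input is independent of $\theta$. For one labelled bag, the total variation distance between $\theta=\pm1$ is at most the $L^2$ norm of
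$$\mathbb E_\tau\Big[(-1)^\tau\prod_{j\le N}\big(1+\tau h\cos(2\pi u_j^{(1)})\big)\Big].$$
Expand the product into orthogonal terms. Since $\mathbb E(-1)^\tau\tau^j=0$ for $j<q$, the squared norm is at most
$$\sum_{j\ge q}\binom Nj(qh)^{2j}\le\sum_{j\ge q}(eNqh^2)^j\le2\cdot4^{-q}.$$
It is zero if $q=N+1$. In both cases the distance for $l$ bags is at most $1/2$. The risk is therefore at least $\phi^2/4\ge c(NL)^{-\beta}$. ∎

### 7.3 Proof of Theorem 4

#### 7.3.1 Concentration of centred Gram matrices

Let $G_S=[\langle\mu_i-\mu_S,\mu_j-\mu_S\rangle_H]_{i,j\in S}$. Let $\hat G_S$ be the symmetric part of $[\langle\hat\mu_i-\hat\mu_S,\hat\mu_j'-\hat\mu_S'\rangle_H]_{i,j\in S}$.

**Lemma 9.** *For a fixed set $S$ of size $q$, w.h.p.*
$$\|\hat G_S-G_S\|_{\rm op}\le C\sqrt{\frac{qW(S)L}N}+CL^2\Big(\frac{q+\sqrt{qm}}N+\frac R{N^2}\Big).$$

*Proof.* Before centring and symmetrizing, which do not increase the norm, the error is the sum of the matrices
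$$[\langle\xi_i,\mu_j-\mu_S\rangle_H],\qquad[\langle\mu_i-\mu_S,\xi_j'\rangle_H],\qquad\Xi=[\langle\xi_i,\xi_j'\rangle_H].$$
Applying (7) to each entry bounds the Frobenius norms of the first two by $C(\sqrt{qW(S)L/N}+qL/N)$.

For $\Xi$, let $\mathbf v(u)=(\xi_j'(u))_{j\in S}$ and $\Gamma=\int\mathbf v\mathbf v^\top$. The vector Bernstein inequality, in $L^2$ and at the points of $U$, gives w.h.p.
$$\max_j\|\xi_j'\|_2^2\le\frac{CLm}N,\qquad\sup_u|\mathbf v(u)|\le C\Big(\sqrt{\frac{qmL}N}+\frac{RL}N\Big).$$

The norm of $\Gamma$ equals that of $\sum_j\xi_j'\otimes\xi_j'$, acting on $H$ with the $L^2$ inner product. This space has dimension at most $e^{CL}$. Each summand has expectation of norm at most $B/N_0$, because $\mathbb E(\int\xi_j'g)^2\le B\|\Lambda g\|_2^2/N_0$. Truncate the summands at norm $CLm/N$ and apply the matrix Bernstein inequality. This gives $\|\Gamma\|_{\rm op}\le C(q+L^2m)/N$ w.h.p.

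Condition on the second parts of the bags. Then $\Xi$ is a sum of independent centred matrices, one for each point $u_{i,j}$ in a first part. That matrix has $(\mathbf v(u_{i,j})-\mathbb E\mathbf v(u_{i,j}))^\top/N_0$ in row $i$ and zeros elsewhere. Both variance parameters are at most $Bq\|\Gamma\|_{\rm op}/N_0$. Matrix Bernstein gives
$$\|\Xi\|_{\rm op}\le C\sqrt{Lq\|\Gamma\|_{\rm op}/N}+CL\sup_u|\mathbf v(u)|/N,$$
which implies the claim. ∎

#### 7.3.2 The doubling class

Fix an integer $T\ge(d+1)/\eta$. We may assume $N\ge2TL$, since otherwise the bound is trivial. Let
$$\epsilon=\epsilon(l,N),\qquad\rho=\epsilon^{1/T},\qquad Q=\lceil CL\rho^{-d}\rceil .$$

**The algorithm.** Cut each bag into $2T$ equal parts. Start from the partition $\pi_0$ with one block. In round $t=1,\dots,T$, use two new parts of each bag, and obtain $\pi_t$ by splitting each $S\in\pi_{t-1}$ as follows.

If $|S|\le Q$, split $S$ into singletons. Otherwise form $\tilde G$ from $\hat G_S$ by keeping the positive eigenvalues among its $2Q$ largest. Run $k$-means++ with $Q$ centres on points whose Gram matrix is $\tilde G$.

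**A good split exists.** Let $O_S$ be the least value of $W$ over the partitions of $S$ into at most $Q$ blocks. Some $i_0\in S$ has $\sum_{i\in S}\|\mu_i-\mu_{i_0}\|_H^2\le2W(S)$. By (6), the distances $\delta_i=\mathsf d_s(x_i,x_{i_0})$ satisfy $\sum_i\delta_i^2\le C(W(S)+|S|\epsilon^2)$.

Sort the points into the shells $\{\delta_i\le\epsilon\}$ and $\{2^{j-1}\epsilon<\delta_i\le2^j\epsilon\}$, $1\le j\le CL$. By Assumption 5, each shell splits into at most $A\rho^{-d}$ pieces, such that the piece containing $i$ has diameter at most $4\rho\max(\delta_i,\epsilon)$. Hence
$$O_S\le C\rho^2(W(S)+|S|\epsilon^2). \tag{9}$$

**The algorithm finds a comparable split.** Let $\Delta_S=\|\hat G_S-G_S\|_{\rm op}$. The cost of a split is $\operatorname{tr}(G_S(I-\Pi))$, where $\Pi$ projects onto the vectors that are constant on its blocks. So the eigenvalues of $G_S$ after the $Q$-th sum to at most $O_S$. In particular, those after the $2Q$-th are at most $O_S/Q$.

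By Weyl's inequality, the discarded eigenvalues of $\hat G_S$ have modulus at most $O_S/Q+\Delta_S$. Thus $\tilde G$ differs from the best rank-$2Q$ approximation of $G_S$ by a matrix of rank at most $4Q$ and norm at most $2O_S/Q+2\Delta_S$. It follows that the nuclear norm of $\tilde G-G_S$ is at most $9O_S+8Q\Delta_S$.

Replacing $G_S$ by $\tilde G$ changes the cost of every split by at most this amount. By the guarantee for $k$-means++, the chosen split has expected true cost at most $CL(O_S+Q\Delta_S)$.

**Recursion.** Given the $x_i$, the partition $\pi_{t-1}$ is independent of the points used in round $t$, so Lemma 9 applies to its blocks. There are at most $Q^T\le CL^T\epsilon^{-d}$ blocks. By (3) and the definition of $\epsilon$, the second term of Lemma 9 sums over the blocks to at most $CL^Cn\epsilon^2$. For the first term use
$$Q\sqrt{|S|W(S)L/N}\le\rho^2W(S)+Q^2\rho^{-2}|S|L/N .$$
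Together with (9), this shows that $w_t=\mathbb EW(\pi_t)/n$ satisfies
$$w_t\le CL\rho^2w_{t-1}+CL^C\rho^{-2d-2}\epsilon^2,\qquad w_0\le B .$$
Hence $w_T\le CL^C\epsilon^{2-2\eta}$. Since $Q^T/n\le CL^T\epsilon^{2\beta}$, the first claim follows from (4).

#### 7.3.3 The covering class

We may assume $N\ge2L^3$. Let $\epsilon=\max\{l^{-1/(2\beta+d)},(N/L^3)^{-2/(4+\kappa)}\}$ and
$$\Delta_{ij}=\|\mu_i-\mu_j\|_H^2,\qquad\hat\Delta_{ij}=\langle\hat\mu_i-\hat\mu_j,\hat\mu_i'-\hat\mu_j'\rangle_H .$$
Apply Lemma 9 to all pairs and use (3). Except with probability $C/N$,
$$|\hat\Delta_{ij}-\Delta_{ij}|\le\Delta_{ij}/2+C_2\epsilon^2\quad\text{for all }i,j.$$
Repeatedly choose an unassigned bag $i$ as a leader, and group it with all unassigned $j$ such that $\hat\Delta_{ij}\le(C_2+2)\epsilon^2$. Distinct leaders are more than $\epsilon$ apart in $\mathsf d_s$, so there are at most $A\epsilon^{-d}$ blocks. Each block has diameter at most $C\epsilon$ in $H$. By (4) the risk is at most $C\epsilon^{2\beta}$. ∎

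### 7.4 Proof of Theorem 5

Suppose that a polynomial-time estimator has risk $O(l^{-2\beta\alpha-3\eta})$. We may take $\eta>0$ as small as we like. Put
$$F=\lceil l^{\alpha/(s+\gamma)}\rceil,\quad M=F^D,\quad h=F^{-\gamma}l^{-\eta},\quad\epsilon=hF^{-s},\quad K=\lfloor c\epsilon^{-d}\rfloor,\quad\phi=c\epsilon^\beta .$$
Then $\epsilon\asymp l^{-\alpha-\eta}$. Since $(4+\kappa)(s+\gamma)=D+4\gamma$, the definition of $\alpha$ gives, for large $l$,
$$K\ge cl^{1/2+\eta},\qquad l\le F^{2d(s+\gamma)},\qquad N\le2F^{D/2+2\gamma}. \tag{10}$$

**Step 1: a hard family.** Draw independent uniform sign vectors $\sigma_1,\dots,\sigma_K$. With probability $1/2$ an input has type $0$, density $1$ and label mean $0$. For each $1\le j\le K$, with probability $1/(2K)$ it has type $j$, density $1+hg_{\sigma_j}$ and label mean $\phi$.

The support has at most $K+1$ points. By (8), those of nonzero type are at distance $\asymp\epsilon$ from $1$. So the law is in $\mathcal P_{\rm cov}$ for large $l$.

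Say that the test bag is *flagged* if the prediction exceeds $\phi/2$. By Markov's inequality, the flag tells whether its type is nonzero, except with probability $Cl^{-\eta}$.

**Step 2: from graphs to bags.** A *typed graph* has $n$ vertices with independent types distributed as above. It has bits $e_{ij}$ for $i\le j$, and a bit $e_i$ for each vertex. We have $e_{ij}=1$ if $i$ and $j$ have the same nonzero type, and $e_i=1$ if $i$ has a nonzero type. All other bits are independent and fair.

We convert the bits into data without seeing the types. Draw the label $y_i\in\{\pm1\}$ with mean $\phi(2e_i-1)$. Given the type, this has the correct law.

A point from $1+hg_\sigma$ can be drawn in three stages: a uniform cube $w$, a sign $z$ with mean $h\sigma_w$, and a position in the cube with density proportional to $1+z\psi_w$. For type $0$ the sign is fair. Only the signs depend on the types, so we draw the cubes of all $nN$ points first.

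By (10) and the assumption on $D$, some cube receives three points with probability at most
$$(nN)^3/M^2\le CF^{6d(s+\gamma)+6\gamma-D/2}\le Cl^{-\eta}.$$
Suppose that this does not happen. For $i\le j$, let $q_{ij}$ be the number of cubes whose two points come from bags $i$ and $j$. Comparison with $\mathrm{Bin}(N,N/M)$ shows that w.h.p. all $q_{ij}\le C(N^2/M+L)$. Then $q_{ij}h^4\le CLl^{-4\eta}$.

Given the types and cubes, and averaging over the $\sigma_j$, the signs in different cubes are independent. In each cube the first sign is fair. If there is a second sign, the product of the two is independent of the first. This product has mean $h^2$ when the two bags have the same nonzero type, and mean $0$ otherwise.

It remains to turn the bit $e_{ij}$ into $q=q_{ij}$ such products. Let $P_0$ and $P_1$ be the laws of $q$ independent signs with means $0$ and $h^2$, and let $\mathcal L=\mathrm dP_1/\mathrm dP_0$. Since $\log\mathcal L(\zeta)\le h^2\sum_t\zeta_t$, Hoeffding's inequality gives
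$$\delta:=P_1(\mathcal L>2)\le e^{-cl^{4\eta}/L}.$$
Draw $\zeta\sim P_0$ together with a bit of mean $\min(\mathcal L(\zeta)/2,1)$. Repeat until that bit equals $e_{ij}$, and output $\zeta$.

If $e_{ij}=1$, the output has density at least $\min(\mathcal L,2)$ with respect to $P_0$, so it is within $\delta$ of $P_1$. The drawn bit has overall mean within $\delta/2$ of $1/2$. So if $e_{ij}$ is fair, the output is within $\delta$ of $P_0$. Stopping after $l$ attempts adds an error $e^{-cl}$.

Jointly with the types, the resulting data are within total variation $Cl^{-\eta}$ of the data of Step 1. We obtain a polynomial-time rule that flags vertex $n$ of a typed graph. It errs with probability at most $Cl^{-\eta}$.

**Step 3: from planted clique to typed graphs.** Let $p=4/K$ and $V'=\lceil K^2l^{-\eta/4}\rceil$. Let $V\asymp K^2l^{-\eta/8}$ be a multiple of $K$. Consider an input graph on $V$ vertices, with or without a planted clique of size $pV\le C\sqrt V\,l^{-\eta/16}$. As $V$ and $l$ are polynomially related, the conjecture applies.

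We use at most $l+V'=o(V)$ random vertices of this graph. In the planted case, up to total variation $o(1)$, they belong to the clique independently with probability $p$ (Section 7.6). Regard clique vertices as type $1$ and the others as type $0$.

Generate each of the $l$ training vertices independently from the following table.

| Vertex | $(e_{ii},e_i)$ | Probability |
|---|---|---|
| unused vertex of the input graph | $(1,1)$ | $1/8$ |
| artificial, type $0$ | $(1,1)$ | $p/8$ |
| artificial, type $0$ | each of the other three values | $1/8$ each |
| artificial, type $j\in\{2,\dots,K\}$ | $(1,1)$ | $1/(2K)$ each |

Copy the edges between input vertices. Join artificial vertices of the same nonzero type, and fill in all other edges fairly. With independent clique memberships, this gives exactly the first $l$ vertices of a typed graph.

**Step 4: the test.** Take $V'$ further input vertices. Attach each one separately to the training graph as vertex $n$, by the same rules and with $(e_{nn},e_n)=(1,1)$. Run the flagging rule with new randomness each time, and count the flags.

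Do the same for $\lceil\log l\rceil$ control batches. Each has $V'$ artificial vertices of type $0$ with $(e_{nn},e_n)=(1,1)$. Declare a clique if the first count strictly exceeds all the control counts.

Without a clique the counts are exchangeable. The error probability is then at most $1/\log l$.

With a clique, condition on the training graph and its types. Let $p_0$ and $p_1$ be the conditional probabilities of flagging an attached vertex of type $0$ and of type $1$. By Step 2, $\mathbb Ep_0\le Cl^{-\eta}$. By symmetry between the nonzero types, also $\mathbb E(1-p_1)\le Cl^{-\eta}$. So with probability $1-o(1)$, both $p_0$ and $1-p_1$ are at most $l^{-\eta/2}$.

The first count is $\mathrm{Bin}(V',p_0+p(p_1-p_0))$, and the control counts are $\mathrm{Bin}(V',p_0)$. Their means differ by more than $pV'/2$. By Chebyshev's inequality, each count deviates from its mean by $pV'/4$ or more with probability at most
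$$\frac{C(l^{-\eta/2}+p)}{p^2V'}\le Cl^{-\eta/4}.$$
Both error probabilities tend to zero, which contradicts the conjecture. ∎

### 7.5 Proof of Theorem 7

By the $L^1$ estimate in (8), Section 7.2 with $s=0$ applies unchanged to $\mathsf d_{\rm TV}$. This gives the lower bound $c\,r(l,N)$.

#### 7.5.1 The upper bound

Let $\epsilon=\max\{l^{-1/(2\beta+d)},(L/N)^{1/2},(lN)^{-1/(2+d+D/\gamma)}\}$. We may assume $\epsilon\le1$. Put $K=\lceil A\epsilon^{-d}\rceil$, and fix a minimal $\epsilon$-net in $L^1$ of the densities allowed by Assumption 1.

Let $\mathcal Z$ be the set of $n$-tuples from this net with at most $K$ distinct entries. Then
$$\log|\mathcal Z|\le CK\epsilon^{-D/\gamma}+n\log K\le CnN\epsilon^2 .$$
On tuples use the norm $\|z\|_*^2=n^{-1}\sum_i\|z_i\|_1^2$. By Assumption 4, some $z^*\in\mathcal Z$ is within $2\epsilon$ of $\mathbf x=(x_1,\dots,x_n)$.

For distinct $z,z'\in\mathcal Z$, define a linear functional on tuples of signed measures by
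$$T_{z,z'}(\nu)=\frac1n\sum_i\frac{\|z_i-z_i'\|_1}{\|z-z'\|_*}\int\operatorname{sign}(z_i-z_i')\,\mathrm d\nu_i .$$
It has norm at most one, and $T_{z,z'}(z-z')=\|z-z'\|_*$.

Let $\hat{\mathbf x}$ be the tuple of empirical measures, and let $\hat z\in\mathcal Z$ minimize $\max_T|T(z-\hat{\mathbf x})|$. Then
$$\|\hat z-z^*\|_*\le2\max_T|T(z^*-\hat{\mathbf x})|\le4\epsilon+2\max_T|T(\hat{\mathbf x}-\mathbf x)| .$$
By Hoeffding's lemma, each $T(\hat{\mathbf x}-\mathbf x)$ is sub-Gaussian with variance proxy $1/(nN)$. There are at most $|\mathcal Z|^2$ functionals, so $\mathbb E\|\hat z-\mathbf x\|_*^2\le C\epsilon^2$. Group the bags with equal $\hat z_i$. Lemma 8 and the triangle inequality bound the risk by $C\epsilon^{2\beta}$. This also proves the claim for $a>a_{\rm TV}$.

#### 7.5.2 Hiding a sign vector

**Lemma 10.** *Fix an integer $q\ge1$ and let $J$ be large enough. For $\epsilon>0$ put $h=\epsilon J^{2q+3}$ and $v=J^{-2q-5}$. For every $\theta\in\{\pm1\}^{2J}$ there is a random vector $Z\in[-h,h]^{2J}$ that lies in $\{\epsilon\theta,-\epsilon\theta\}$ with probability at least $1-v$, and whose mixed moments of order at most $2q$ do not depend on $\theta$.*

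*Proof.* Let $\ell_0,\dots,\ell_q$ be the Lagrange basis polynomials for the nodes $0,\dots,q$. Put $h_j=h\sqrt{j/q}$ and $w_j=\ell_j(q\epsilon^2/h^2)-\ell_j(0)$. Then
$$\sum_jw_j=0,\qquad\sum_jw_jh_j^{2i}=\epsilon^{2i}\quad(1\le i\le q),\qquad|w_j|\le C_q\epsilon^2/h^2 .$$

For $z\in\{\pm1\}^{2J}$ let $P_\theta(z)=\sum_I\prod_{i\in I}\theta_iz_i$, summed over the sets $I$ of even size at most $2q$. Then $|P_\theta|\le(2J+1)^{2q}$. For uniform $z$ and a multi-index $\iota$ with $|\iota|\le2q$, the expectation $\mathbb EP_\theta(z)z^\iota$ is $\theta^\iota$ if $|\iota|$ is even and $0$ otherwise. Give $Z$ the law
$$\frac{1-v}2(\delta_{\epsilon\theta}+\delta_{-\epsilon\theta})+\sum_{j=0}^q\sum_z2^{-2J}\Big[\frac v{q+1}-(1-v)w_jP_\theta(z)\Big]\delta_{h_jz}.$$
The brackets are nonnegative for large $J$, because $|w_jP_\theta|\le C_qJ^{-2q-6}$. The total mass is one.

The odd moments of order at most $2q$ vanish. In a moment of even order $2\le|\iota|\le2q$, the part that depends on $\theta$ is
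$$(1-v)\theta^\iota\Big(\epsilon^{|\iota|}-\sum_jw_jh_j^{|\iota|}\Big)=0 .\qquad∎$$

#### 7.5.3 The lower bound for $a<a_{\rm TV}$

If $a<2/(2\beta+d)$, the term $N^{-\beta}$ proves the claim. Otherwise choose $\delta\in(0,\frac1{2\beta+d})$ with
$$a+2\delta\le\frac{2+D/\gamma-2\beta}{2\beta+d}.$$
Next choose an integer $q$ with $q\delta>\frac D{\gamma(2\beta+d)}$, and then a sufficiently small $\eta>0$.

Let $J\asymp l^\eta$ be a $d$-th power and let $\epsilon=(J/l)^{1/(2\beta+d)}$. Take $h$ and $v$ from Lemma 10, and put $F=\lfloor(c/h)^{1/\gamma}\rfloor$, $M=F^D$ and $\phi=c\epsilon^\beta$.

**The prior.** Take $K\asymp\epsilon^{-d}$ cells on a grid, as in Section 7.2.2. In each cell place a cubic subgrid of $J$ *sites*, whose diameter is a small multiple of $\epsilon$. Each site carries two *subtypes* with opposite signs. Which of the two is positive is decided by a fair coin, independently for each site. Cell $j$ thus has a sign vector $\theta_j\in\{\pm1\}^{2J}$.

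Given the signs, draw $Z_{j,w}$ from Lemma 10 with $\theta=\theta_j$, independently over cells $j$ and cubes $w$. The meta distribution is uniform over all subtypes. Subtype $i$ of cell $j$, located at site $t$, has label mean $\theta_j(i)\phi$ and density
$$x_t+\sum_wZ_{j,w}(i)\,\psi_w .$$

**Membership in the class.** Assumption 1 follows from (8). Let $\Omega$ be the event that in every cell at most $2vM$ cubes have $Z_{j,w}\notin\{\pm\epsilon\theta_j\}$. For small $\eta$, $vM$ is at least a positive power of $l$. So $\mathbb P(\Omega^c)\le Ke^{-vM/3}=o(\phi^2)$.

On $\Omega$, each density is within $2vh=2\epsilon J^{-2}$ in $L^1$ of $x_t+\theta_j(i)g_j$. Here $g_j$ depends only on the cell, and $\|g_j\|_1\asymp\epsilon$. This error is much smaller than the spacing $\asymp\epsilon J^{-1/d}$ of the sites.

Each cell therefore consists of two slightly perturbed copies of its subgrid, one for each sign, at distance $\asymp\epsilon$ from each other. The law is $\epsilon J^{-1/d}$-regular, and inputs with different label means are at least $c\epsilon$ apart. So on $\Omega$ the law is in $\mathcal P_{\rm dbl}$.

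**The bags do not reveal the signs.** Reveal the subtype of each bag and the cube of each point. These are independent of the signs and of the $Z_{j,w}$, since $\int\psi_w=0$.

Let the test bag lie in cell $j$. By Markov's and Bernstein's inequalities, the following both hold with probability at least $1/2$:

- its site has at most $C\epsilon^{-2\beta}$ training bags;
- every cube has at most $P=\lceil C(J\epsilon^{-2\beta}N/M+L)\rceil$ points from the bags of cell $j$.

By the choice of $\delta$, and for $\eta$ small depending on $q$,
$$Ph^2\le CJ^{C_q}Ll^{-2\delta}\le l^{-\delta}.$$

Given the signs and the revealed information, the points of cell $j$ in different cubes are independent. In cube $w$, their likelihood ratio to the case $Z_{j,w}=0$ is
$$\mathbb E\prod_\nu\Big(1+Z_{j,w}(i_\nu)\frac{\psi_w(u_\nu)}{x_{t_\nu}(u_\nu)}\Big),$$
where the point $u_\nu$ has subtype $i_\nu$ and site $t_\nu$. Under the reference law the fractions are independent, centred and bounded by $2$. So the product expands into orthogonal terms.

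By Lemma 10, changing $\theta_j$ affects only the terms with more than $2q$ factors. The squared $L^2$ norm of the change is at most
$$4\sum_{i>2q}\binom Pi(2h)^{2i}\le Cl^{-2q\delta}.$$
Summing over the cubes, the law of all the bags changes by at most $CMl^{-q\delta}=o(1)$ in total variation.

**Conclusion.** Flip the coin of the test site, keeping the other coins fixed. The law of the labels changes by at most $C\phi\epsilon^{-\beta}\le1/4$, and the law of the bags changes by $o(1)$. So the Bayes risk is at least $c\phi^2$.

Predictions may be projected onto the unit ball, so $\Omega^c$ accounts for only $o(\phi^2)$ of this risk. Hence $\mathcal E^*(\mathcal P_{\rm dbl})\ge c(J/l)^{2\beta/(2\beta+d)}$, which exceeds the one-stage rate by a power of $l$. ∎

### 7.6 Supplementary Lemmas

In the first three statements $C$ is absolute, $t\ge1$, and the summands are independent and centred.

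- **Bernstein's inequality** (Pinelis, 1994). In a Hilbert space, suppose that $\|\zeta_j\|\le b$ and $\sum_j\mathbb E\|\zeta_j\|^2\le v$. Then $\|\sum_j\zeta_j\|\le C(\sqrt{vt}+bt)$ with probability at least $1-2e^{-t}$.
- **Matrix Bernstein inequality** (Tropp, 2012). For $d_1\times d_2$ matrices, suppose that $\|\zeta_j\|_{\rm op}\le b$ and that $\sum_j\mathbb E\zeta_j\zeta_j^\top$ and $\sum_j\mathbb E\zeta_j^\top\zeta_j$ have norm at most $v$. Then the same bound holds in operator norm with probability at least $1-(d_1+d_2)e^{-t}$.
- **Talagrand's inequality** (Massart, 2000). Let $Z=\sup_g|\sum_j\zeta_j(g)|$ over a separable class, with $|\zeta_j(g)|\le b$ and $\sup_g\sum_j\mathbb E\zeta_j(g)^2\le v$. Then $Z\le2\mathbb EZ+C(\sqrt{vt}+bt)$ with probability at least $1-e^{-t}$.
- **$k$-means++** (Arthur and Vassilvitskii, 2007). With $Q$ centres, its seeding step runs in polynomial time and has expected cost at most $8(\log Q+2)$ times the optimum.
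- **Sampling without replacement** (Diaconis and Freedman, 1980). For $q$ draws from an urn of $V$ balls in two colours, the laws of the colours with and without replacement are within total variation $4q/V$.
- **Metric entropy** (Birman and Solomjak, 1967). For $\gamma>0$ and $\epsilon\le1$, the ball $\{\|g\|_{(\gamma)}\le B\}$ has an $\epsilon$-net in $L^2$ with at most $\exp(C\epsilon^{-D/\gamma})$ elements.

## 8. Discussion of the Assumptions

- **Mean embeddings:** For $s>D/2$, $\mathsf d_s$ is the MMD of a periodic Matérn kernel. The Hölder condition of Szabó et al. (2016) on the outer kernel makes every function in their hypothesis space Hölder in the MMD. Assumption 3 does not require membership in such a space.
- **Wasserstein distance:** On densities with values in $[1/B,B]$, the quadratic Wasserstein distance is equivalent to $\mathsf d_1$ (Peyre, 2018). All our lower-bound densities lie in $[\frac12,\frac32]$. So Theorems 1, 4 and 5 hold for this distance on such densities, with $s=1$.
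- **Dimension:** For suitable $A$, a Lipschitz image of $[0,1]^d$ satisfies Assumption 4, and a bi-Lipschitz image also satisfies Assumption 5. The estimators do not know the parametrization.
- **The model of Póczos et al.:** They take Lipschitz densities on a compact set, a doubling *measure*, and absolute error. Theorem 7 with $\gamma=1$ holds in that formulation on the unit cube, with square roots of the rates and a large enough doubling constant. The upper bound uses only covering numbers and metric entropy. The lower bounds use Lipschitz densities, two-point tests, and laws that are regular or uniform on two points, and these laws are doubling measures.
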